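\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\bar}{\overline}
\newcommand{\define}{\textbf}
\DeclareMathOperator{\Ess}{Ess}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Essential sets for signed permutations]{A direct approach to essential sets \\ for signed permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson proved that the essential set of a signed permutation indexes the maximal basic elements below it in Bruhat order.  We give a short proof which uses only the comparison of Bruhat order by rank functions.  It needs neither the corresponding theorem for ordinary permutations nor any geometry.
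\end{abstract}

\maketitle

\section*{Introduction}

The relative position of two isotropic flags $E_\bullet$ and $F_\bullet$ is a signed permutation $w$, whose rank function records the dimensions $r_w(p,q)=\dim(E_p\cap F_q)$.  Most of these numbers are forced by the others.  Extending Fulton's construction for ordinary permutations \cite{fulton}, Anderson \cite{anderson} read off from the corners of a diagram a set $\Ess(w)$ of triples $(k,p,q)$, the \emph{essential set}, and showed that it carries exactly the information needed.

\begin{thmA}[Corollary~\ref{c.locus}]
The inequalities $\dim(E_p\cap F_q)\geq k$ with $(k,p,q)\in\Ess(w)$ cut out the degeneracy locus of $w$.  On the flag variety, none of them can be omitted.
\end{thmA}

Behind this lies a statement about Bruhat order, which is the main theorem of \cite{anderson}.  Each \emph{basic triple} $(k,p,q)$ has a \emph{basic signed permutation} $w(k,p,q)$, the least element whose rank at $(p,q)$ is $k$.

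\begin{thmB}[Theorem~\ref{t.main}]
A basic triple $(k,p,q)$ belongs to $\Ess(w)$ if and only if $w(k,p,q)$ is maximal among the basic signed permutations below $w$.
\end{thmB}

Both theorems are Anderson's, and our purpose is to give a simpler proof.  The original argument, which is the only one we know, has three ingredients.  The first is the analogue of Theorem~B for the symmetric group, due to Kobayashi \cite{kob} and to Reiner, Woo, and Yong \cite{rwy}.  The second is the minimality of $w(k,p,q)$, obtained by resolving a locus in an orthogonal Grassmannian and comparing its codimension with a length \cite[Lemma~2.5]{anderson}.  The third is a classification, by explicit calculation of rank functions, of the relations among basic elements which hold in type B but fail in type A \cite[Lemma~3.1]{anderson}.

We replace these by two lemmas.  The first (Lemma~\ref{l.climb}) says that each nontrivial rank condition of $w$ follows from a \emph{single} essential one: one walks uphill on the function $2r_w(p,q)+p+q$, whose local maxima are the corners.  The minimality of $w(k,p,q)$ follows at once, because this element has just one essential triple.  The second (Lemma~\ref{l.separate}) says that an essential condition follows from no other single condition: one exchange of entries of $w$ lowers the rank at the essential position and preserves the rank at any prescribed second position.  Thus we never calculate the order relations among basic elements.

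Several of the ideas have precedents.  Moving a rank condition to a corner goes back to \cite[Lemma~3.10]{fulton}, and Weigandt compares the four neighbors of a position to prove the analogue of Theorem~B for alternating sign matrices \cite[Proposition~3.11]{weigandt}.  The function $2r_w+p+q$ is a form of the familiar height function of such a matrix \cite{propp}.  The use of descents to constrain maximal basic elements appears in \cite{rwy} and \cite[\S3]{kmm}.  The relations among rank conditions coming from \eqref{e.mirror} and \eqref{e.opposite} below, and the formula for $w(k,p,q)$, are taken from \cite{anderson}.  So is the passage from Theorem~B to minimality in \S\ref{ss.minimal}, which rests on the dissective property studied in \cite{ls,gk}.  We prove all that we use from these sources.  What is new is the exchange argument for signed permutations, together with the observation that the uphill walk can be carried out in type B and makes the geometry unnecessary.

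\medskip
\noindent
{\it Notation.}
We keep the conventions of \cite{anderson}, and write $\bar{a}=-a$.  A \emph{signed permutation} is a bijection $w$ of $\mathbb{Z}$ which moves finitely many integers and satisfies $w(\bar{a})=\bar{w(a)}$; in particular $w(0)=0$.  Its one-line notation is $w(1)\;w(2)\;\cdots$, and we call $w(i)$ the entry in \emph{place} $i$.  Those $w$ which fix every $i>n$ form the group $W_n$.  The identity is $e$, and the longest element of $W_n$ is $w_\circ=\bar{1}\;\bar{2}\;\cdots\;\bar{n}$.

A \emph{position} is any pair $(p,q)\in\mathbb{Z}^2$, and the \emph{rank function} of $w$ is
\[
  r_w(p,q)=\#\{i\geq p \mid w(i)\leq\bar{q}\}=\#\{i\leq\bar{p}\mid w(i)\geq q\}.
\]
The only result quoted in the proof of Theorem~B is the standard criterion for Bruhat order \cite[Theorem~8.1.8]{bb}:
\begin{equation}\label{e.bruhat}
  u\leq w \quad\Longleftrightarrow\quad r_u(p,q)\leq r_w(p,q)\ \text{ for all }(p,q).
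\end{equation}

\section{Corners and the essential set}\label{s.corners}

\subsection{Rank functions}

Every signed permutation satisfies
\begin{align}
  r_{w^{-1}}(q,p)&=r_w(p,q), \label{e.inverse}\\
  r_w(\bar{p}+1,\bar{q}+1)&=r_w(p,q)+p+q-1, \label{e.mirror}
\end{align}
and, when $p,q>0$,
\begin{equation}\label{e.opposite}
  r_w(p,\bar{q}+1)=r_w(p,q)+q-1-\#\{0<i<p \mid |w(i)|<q\}.
\end{equation}
For \eqref{e.inverse}, substitute $j=\bar{w(i)}$ in the definition.  The left side of \eqref{e.mirror} counts the $i<p$ with $w(i)>\bar{q}$.  In a large interval $[\bar{N},N]$ there are $N+p$ integers with $i<p$ and $N+1-q$ with $w(i)\leq\bar{q}$, and subtracting gives \eqref{e.mirror}.  Finally, $r_w(p,\bar{q}+1)-r_w(p,q)$ counts the $i\geq p$ with $|w(i)|<q$, and exactly $q-1$ positive integers $i$ have $|w(i)|<q$.

By \eqref{e.mirror}, we have $r_w(p,q)\geq\max\{0,1-p-q\}=r_e(p,q)$.  Call the position \define{active} for $w$ if this inequality is strict.  An active position of $w\in W_n$ has $\bar{n}<p,q\leq n$, since otherwise $w$ preserves $\{i\geq p\}$ or $\{j\leq\bar{q}\}$.  In particular there are only finitely many.

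A triple of integers $(k,p,q)$ is \define{basic} if $k>r_e(p,q)$, $p>0$, $q\neq0$, and $q>0$ in case $p=1$.

\subsection{Essential sets}

The \define{extended diagram} $D^+(w)$ consists of the boxes $(a,b)$, in row $a$ and column $b<0$, such that
\[
  a<w(b)\quad\text{and}\quad b<w^{-1}(a).
\]
A box $(a,b)$ of $D^+(w)$ is a \emph{southeast corner} if neither $(a+1,b)$ nor $(a,b+1)$ lies in $D^+(w)$.

\begin{definition}[{\cite[Definition~1.2]{anderson}}]\label{d.essential}
A position $(p,q)$ is \define{essential} for $w$ if $(q-1,\bar{p})$ is a southeast corner of $D^+(w)$ and neither of the following holds:
\begin{enumerate}
\item[(i)] $p=1$ and $q<0$;
\item[(ii)] $p>1$, $q>0$, the box $(\bar{q},\bar{p})$ is also a southeast corner, and $r_w(p,\bar{q}+1)=r_w(p,q)+q-1$.
\end{enumerate}
The \define{essential set} $\Ess(w)$ consists of the triples $(r_w(p,q),p,q)$ with $(p,q)$ essential.
\end{definition}

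We will work with inequalities in place of the diagram.  Call $(p,q)$ a \define{corner} of $w$ if
\begin{equation}\label{e.corner}
  w(p)\leq\bar{q}<w(p-1)\quad\text{and}\quad w^{-1}(q)\leq\bar{p}<w^{-1}(q-1).
\end{equation}
The second half says that $\bar{q}$ occurs among $w(p),w(p+1),\ldots$ and that $\bar{q}+1$ does not.

\begin{lemma}\label{l.translate}
Every essential position is a corner with $p>0$, and every triple in $\Ess(w)$ is basic.  A corner with $p>0$ fails to be essential exactly when $p,q>1$ and $|w(i)|\geq q$ for all $0<i<p$.  In that case $(p,\bar{q}+1)$ is essential, and $r_w(p,\bar{q}+1)=r_w(p,q)+q-1$.
\end{lemma}

\begin{proof}
Let $(a,b)=(q-1,\bar{p})$ lie in $D^+(w)$.  Then $(a+1,b)\notin D^+(w)$ if and only if $w^{-1}(a+1)\leq b$, an inequality which forces $q\neq0$.  For $p>1$, we have $(a,b+1)\notin D^+(w)$ if and only if $w(b+1)\leq a$.  For $p=1$, this last inequality reads $q>0$.  These two inequalities and the two defining $D^+(w)$ make up \eqref{e.corner}.  So the corners with $p>0$ correspond exactly to the southeast corners not excluded by (i).  Such a corner is active, because $i=p$ contributes to $r_w(p,q)$ and $i=\bar{p}+1$ contributes to the left side of \eqref{e.mirror}.  Hence it gives a basic triple.

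Suppose (ii) applies to this corner.  Then $(p,\bar{q}+1)$ is a corner, so $q\neq1$, and it is essential since $p>1$ and $\bar{q}+1<0$.  By \eqref{e.opposite}, $|w(i)|\geq q$ for all $0<i<p$.

Conversely, suppose $p,q>1$ and $|w(i)|\geq q$ for all $0<i<p$.  Then \eqref{e.opposite} gives the equality in (ii).  Also $|w(p-1)|\geq q$ and $|w^{-1}(q-1)|\geq p$, so \eqref{e.corner} improves to $w(p-1)\geq q$ and $w^{-1}(q-1)\geq p$.  Together with $w(p)\leq\bar{q}$ and $w^{-1}(\bar{q})\geq p$, this shows that $(p,\bar{q}+1)$ is a corner.  So (ii) applies.
\end{proof}

\section{Rank conditions and Bruhat order}\label{s.rank}

\subsection{Walking uphill}

\begin{lemma}\label{l.climb}
For each active position $z$ of $w$ there is an essential position $y$ of $w$ such that, for every signed permutation $u$,
\[
  r_u(y)\geq r_w(y)\quad\Longrightarrow\quad r_u(z)\geq r_w(z).
\]
\end{lemma}

\begin{proof}
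For any two positions, say that $y$ \emph{forces} $z$ if this implication holds for all $u$.  The relation is reflexive and transitive.

Put $h_u(p,q)=2r_u(p,q)+p+q$.  Passing from $(p,q)$ to $(p+1,q)$ lowers $h_u$ by one if $u(p)\leq\bar{q}$, and raises it by one otherwise.  By \eqref{e.inverse}, the same holds in the second coordinate, with $u^{-1}$ in place of $u$.  Thus $h_u$ changes by $\pm1$ between neighboring positions, and \eqref{e.corner} says that $h_w$ is larger at $(p,q)$ than at its four neighbors.

Taking $u=e$ shows that any position forcing $z$ is active.  So we may choose $y=(p,q)$ forcing $z$ with $h_w(y)$ as large as possible.  By \eqref{e.mirror}, $h_u(\bar{p}+1,\bar{q}+1)=h_u(p,q)$ for every $u$, so we may assume $p>0$.  A neighbor $y'$ with $h_w(y')=h_w(y)+1$ would force $y$, because $h_u(y)\geq h_u(y')-1$.  Hence there is no such neighbor, and $y$ is a corner.

If $y$ is essential, we are done.  If not, Lemma~\ref{l.translate} says that $p,q>1$, that $(p,\bar{q}+1)$ is essential, and that $r_w(p,q)=r_w(p,\bar{q}+1)-q+1$.  This essential position forces $y$, since \eqref{e.opposite} gives $r_u(p,q)\geq r_u(p,\bar{q}+1)-q+1$ for all $u$.
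\end{proof}

At a position which is not active for $w$, the inequality $r_u\geq r_w$ is automatic.  So the lemma and \eqref{e.bruhat} give the following.

\begin{corollary}\label{c.test}
We have $u\geq w$ if and only if $r_u(p,q)\geq k$ for all $(k,p,q)\in\Ess(w)$. \qed
\end{corollary}

\subsection{Basic signed permutations}

Given a basic triple $(k,p,q)$, fill the places $p,\ldots,p+k-1$ with the increasing \emph{block}
\[
  \begin{cases}
    \bar{k},\ldots,q-1,\;1,\ldots,\bar{q} & \text{if } 0<\bar{q}<k,\\
    \bar{q}-k+1,\ldots,\bar{q} & \text{otherwise.}
  \end{cases}
\]
Fill the other positive places, in increasing order, with the positive integers which do not occur in the block with either sign.  The result is the \define{basic signed permutation} $w(k,p,q)$.  For instance, $w(2,3,3)=1\;2\;\bar{4}\;\bar{3}$ and $w(3,3,\bar{2})=4\;5\;\bar{3}\;1\;2$.

\begin{proposition}\label{p.basic}
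The essential set of $w(k,p,q)$ is $\{(k,p,q)\}$.  Consequently, distinct basic triples give distinct elements, and for every $u$,
\begin{equation}\label{e.basic}
  u\geq w(k,p,q)\quad\Longleftrightarrow\quad r_u(p,q)\geq k.
\end{equation}
In particular, $w(k,p,q)$ is the least element with rank $k$ at $(p,q)$.
\end{proposition}

\begin{proof}
Write $v=w(k,p,q)$.  First, $v(p-1)>\bar{q}$.  This is clear for $q>0$.  For $q<0$, the block leaves $\max\{0,\bar{q}-k\}$ of the integers $1,\ldots,\bar{q}$ unused, and this number is less than $p-1$ because the triple is basic.  The entries after the block exceed $v(p-1)$.  It follows that $r_v(p,q)=k$, and that the sequences $v(0),\ldots,v(p-1)$ and $v(p),v(p+1),\ldots$ are increasing.

Let $(p',q')$ be essential for $v$.  The first half of \eqref{e.corner} gives $p'=p$ and $\bar{q'}<v(p-1)$.  The second half then puts $\bar{q'}$ in the block and $\bar{q'}+1$ outside it.  So either $q'=q$, or else $0<\bar{q}<k$ and $q'=\bar{q}+1$.  In the latter case $p,q'>1$ and the block contains $1,\ldots,q'-1$, so $(p,q')$ is not essential, by Lemma~\ref{l.translate}.  Thus $(p,q)$ is the only candidate.  Since it is active, Lemma~\ref{l.climb} shows that an essential position exists.  This proves the first claim, and \eqref{e.basic} is Corollary~\ref{c.test} for $v$.
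\end{proof}

We can now state the main theorem.  For a basic triple $t=(k,p,q)$, write $w(t)=w(k,p,q)$.

\begin{theorem}[{\cite[Theorem~2.2]{anderson}}]\label{t.main}
For every signed permutation $w$, the maximal elements among the basic signed permutations below $w$ are exactly the $w(t)$ with $t\in\Ess(w)$.
\end{theorem}

The proof is in \S\ref{s.proof}, and does not use the consequences which we draw next.

\subsection{Minimality}\label{ss.minimal}

Here we use two more standard facts \cite[Chapter~2]{bb}: the group $W_n$ is the set of elements below $w_\circ$, and $u\mapsto uw_\circ$ reverses its Bruhat order.

\begin{lemma}\label{l.dissect}
If $w(k,p,q)\in W_n$, then $\{u\in W_n\mid r_u(p,q)<k\}$ has a greatest element.
\end{lemma}

\begin{proof}
The position $(p,q)$ is active for $w(k,p,q)$, so $p\leq n$ and $\bar{n}<q\leq n$.  For $u\in W_n$ we therefore have $r_{uw_\circ}(p,\bar{q}+1)=n+1-p-r_u(p,q)$, and it is enough to find a least element of
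\[
  U=\{u\in W_n\mid r_u(p,\bar{q}+1)\geq n+2-p-k\}.
\]
Since $r_e(p,q)<k\leq r_{w_\circ}(p,q)$, this set contains $w_\circ$ but not $e$.  If $p=1$ or $q=1$, then \eqref{e.opposite} gives $r_u(p,\bar{q}+1)=r_u(p,q)+q-1$.  So in all cases $U$ is defined by an inequality $r_u(p,q')\geq k'$ with $q'\neq0$, and with $q'>0$ if $p=1$.  The triple $(k',p,q')$ is basic because $e\notin U$.  By \eqref{e.basic}, $w(k',p,q')$ lies below $w_\circ$ and is the least element of $U$.
\end{proof}

\begin{theorem}[{\cite[Theorem~2.3]{anderson}}]\label{t.sup}
Let $w\in W_n$.
\begin{enumerate}
\item[(i)] The supremum of $\{w(t)\mid t\in\Ess(w)\}$ is $w$.
\item[(ii)] For each $t_0=(k_0,p_0,q_0)\in\Ess(w)$ there is a $u\in W_n$ with $r_u(p_0,q_0)<k_0$, such that $u\geq w(t)$ for every basic triple $t\neq t_0$ with $w(t)\leq w$.
\item[(iii)] Every set of basic signed permutations with supremum $w$ contains $w(t)$ for all $t\in\Ess(w)$.
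\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Corollary~\ref{c.test} combined with \eqref{e.basic}.  For (ii), let $u$ be the element which Lemma~\ref{l.dissect} attaches to $t_0$.  If $t\neq t_0$ and $w(t)\leq w$, then $w(t)\not\geq w(t_0)$ by Theorem~\ref{t.main}.  So $r_{w(t)}(p_0,q_0)<k_0$, and $w(t)\leq u$.  For (iii), a set of basic elements below $w$ which omits $w(t_0)$ has $u$ as an upper bound, and $u\not\geq w$.
\end{proof}

Now let $V$ be a vector bundle of rank $2n+1$ on a variety $X$, with a nondegenerate quadratic form.  Let $E_1\supset\cdots\supset E_n$ and $F_1\supset\cdots\supset F_n$ be complete isotropic flags in $V$, and put $F_{\bar{q}+1}=F_q^\perp$ for $q>0$, with $F_{n+1}=0$.  The degeneracy locus $\Omega_w$ of $w\in W_n$ is the set of points where $\dim(E_p\cap F_q)\geq r_w(p,q)$ for all $1\leq p\leq n$ and $\bar{n}\leq q\leq n$.  When $X$ is the flag variety, with $E_\bullet$ tautological and $F_\bullet$ constant, it is a Schubert variety.

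\begin{corollary}\label{c.locus}
The locus $\Omega_w$ is the set of points where $\dim(E_p\cap F_q)\geq k$ for all $(k,p,q)\in\Ess(w)$.  On the flag variety, omitting any one of these conditions gives a larger set.
\end{corollary}

\begin{proof}
By the Bruhat decomposition, at each point of $X$ there is a $u\in W_n$ with $\dim(E_p\cap F_q)=r_u(p,q)$ throughout the above range, and on the flag variety every $u$ occurs.  Apply Corollary~\ref{c.test} and Theorem~\ref{t.sup}(ii).
\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.proof}

It remains to see that an essential condition can be violated without disturbing any one other condition.

\begin{lemma}\label{l.separate}
Let $(p,q)$ be essential for $w$, and let $(k',p',q')$ be a basic triple with $(p',q')\neq(p,q)$.  Then there is a signed permutation $u$ with
\[
  r_u(p,q)<r_w(p,q)\quad\text{and}\quad r_u(p',q')=r_w(p',q').
\]
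\end{lemma}

\begin{proof}
Suppose first that $p'\notin\{p,\bar{p}+1\}$.  Let $m$ be the largest nonzero integer less than $p$.  Then $w(p)\leq\bar{q}<w(m)$: for $p\neq1$ this is in \eqref{e.corner}, and for $p=1$ it holds because $w(1)\leq\bar{q}<0$ and $m=\bar{1}$.  Let $s$ be the simple reflection which exchanges $p$ with $m$, and $\bar{p}$ with $\bar{m}$.  It preserves the set $\{i\geq p'\}$, and changes $\{i\geq p\}$ by replacing $p$ with $m$.  So $u=ws$ works.

This argument used only $p\neq0$ and the first half of \eqref{e.corner}.  Since $q\neq0$, it applies equally to $w^{-1}$ and the positions $(q,p)$ and $(q',p')$.  By \eqref{e.inverse}, that settles the case $q'\notin\{q,\bar{q}+1\}$.

As $p$ and $p'$ are positive, the only case left is $p'=p$ and $q'=\bar{q}+1$.  One of $q,q'$ is then at most $0$.  Both positions come from basic triples, so $p>1$ and $q\neq0,1$.  Choose a place $0<i<p$ as follows.
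\begin{itemize}
\item If $q<0$, take $i=p-1$.  Then $\bar{q'}<\bar{q}<w(i)$.
\item If $q>1$, use Lemma~\ref{l.translate} to find $i$ with $|w(i)|<q$.  Then $\bar{q}<w(i)\leq\bar{q'}$.
\end{itemize}
By \eqref{e.corner}, the entry $\bar{q}$ occupies a place $j\geq p$.  Let $u$ be obtained by exchanging the entries in places $i$ and $j$ of the one-line notation.  Among the entries in places $\geq p$, this replaces $\bar{q}$ by the larger number $w(i)$, so the rank at $(p,q)$ drops.  The two numbers are both greater than $\bar{q'}$ or both at most $\bar{q'}$, so the rank at $(p,q')$ is unchanged.
\end{proof}

\begin{example}
The essential set of $w=1\;5\;\bar{4}\;\bar{3}\;2$ is $\{(2,3,3),(3,3,\bar{2})\}$, and the ranks of $w$ at $(3,3)$ and $(3,\bar{2})$ are $2$ and $3$.  Exchanging $\bar{3}$ with $1$ gives $\bar{3}\;5\;\bar{4}\;1\;2$, with ranks $1$ and $3$.  Exchanging $2$ with $5$ gives $1\;2\;\bar{4}\;\bar{3}\;5$, with ranks $2$ and $2$.  For $4\;5\;\bar{3}\;1\;2$, the position $(3,3)$ is again a corner, but the first exchange is not available, since neither $4$ nor $5$ is less than $3$.  This is exception (ii) of Definition~\ref{d.essential}.
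\end{example}

\begin{proof}[Proof of Theorem~\ref{t.main}]
By \eqref{e.basic}, we have $w(t)\leq w$ for every $t\in\Ess(w)$.  Let $t'=(k',p',q')$ be any basic triple with $w(t')\leq w$, so that $k'\leq r_w(p',q')$.

The position $(p',q')$ is active for $w$.  Let $t\in\Ess(w)$ be the triple at the essential position provided by Lemma~\ref{l.climb}.  Taking $u=w(t)$ in that lemma gives $r_{w(t)}(p',q')\geq k'$, that is, $w(t')\leq w(t)$.  Hence every maximal basic element below $w$ comes from $\Ess(w)$.

Conversely, suppose $t=(k,p,q)\in\Ess(w)$ and $w(t)\leq w(t')$.  If $(p',q')\neq(p,q)$, then by \eqref{e.basic} the element $u$ of Lemma~\ref{l.separate} lies above $w(t')$ but not above $w(t)$, which is impossible.  So the positions agree, and
\[
  k\leq r_{w(t')}(p,q)=k'\leq r_w(p,q)=k.
\]
Thus $t'=t$, and $w(t)$ is maximal.
\end{proof}

\section{The symplectic case}

Theorems~\ref{t.main} and \ref{t.sup} concern only the group $W_n$, so they also give the type C statements of \cite[\S4]{anderson}.  Take $V$ of rank $2n$ with a symplectic form, and define $\Omega_w$ by the same inequalities as before; now $F_0=F_1$, in agreement with $r_u(p,0)=r_u(p,1)$ for $p>0$.  The relative positions of two isotropic flags are again given by the rank functions $r_u$ with $u\in W_n$.  So the proof of Corollary~\ref{c.locus} applies unchanged.

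\begin{corollary}
The conditions $\dim(E_p\cap F_q)\geq k$ with $(k,p,q)\in\Ess(w)$ cut out the symplectic degeneracy locus of $w$, and on $Sp_{2n}/B$ none of them is redundant. \qed
\end{corollary}

\end{document}
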